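\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\ua}{\underline a}
\newcommand{\hth}{\hat\theta}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}

\title[Pointed Brill-Noether divisors]{Pointed Brill-Noether divisors and the square root of the genus}
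\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A partition of $g$ into $n$ parts defines a pointed Brill-Noether divisor on the moduli space of $n$-pointed curves of genus $g$. We determine, up to a constant factor in $g-n$, when this divisor is extremal. It is rigid and extremal if $0<g-n\leq \sqrt g/7$, and it is big if $g-n\geq R_0\sqrt g$, where $R_0$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ua=(a_1,\ldots,a_n)$ be a sequence of positive integers with sum $g\geq 2$. Denote by $BN^1_{g,\ua}$ the closure in $\BM_{g,n}$ of the locus of smooth complex pointed curves $(C,p_1,\ldots,p_n)$ such that $h^0(C,\sum a_ip_i)\geq 2$. This is the pointed Brill-Noether divisor of Logan \cite{Logan}. For $n=1$ it is the Weierstrass divisor $W$.

Where do these divisors lie in the pseudo-effective cone? An effective divisor $D$ is called extremal if it spans an extremal ray of this cone, and big if it lies in the interior. It is called rigid if $h^0(ND)=1$ for all $N>0$. A big divisor on $\BM_{g,n}$ is neither rigid nor extremal.

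The extremality of $W$ is due to Rulla for $g=2$ \cite{Rulla} and to Jensen for $g=3,5$ \cite{Jensen34,Jensen56}. Using Teichm\"uller curves, Chen \cite[Section 4]{Chen} proved that $BN^1_{g,\ua}$ is extremal for every $\ua$ when $g\leq 4$, and for $\ua=(1^5)$. He asked whether $W$ is extremal in all genera, a question taken up again in \cite{Polishchuk}. For $\ua=(1^g)$, Farkas and Verra \cite{FV} showed that the image of the divisor in $\BM_{g,g}/S_g$ is extremal, by moving $p_1+\cdots+p_g$ in its pencil. Mullane \cite{MullaneCone} found further extremal divisors on $\BM_{g,g+1}$ by allowing negative weights. The pencils are no longer available once $n<g$.

In this paper we show that the answer changes when $g-n$ is of order $\sqrt g$, whatever the shape of the partition. \emph{If $0<g-n\leq\sqrt g/7$, then $BN^1_{g,\ua}$ is rigid and extremal} (Theorem~\ref{thm:extremal}). \emph{If $g-n\geq R_0\sqrt g$ for a certain absolute constant $R_0$, then $BN^1_{g,\ua}$ is big} (Theorem~\ref{thm:big}). Each of the two results shows that the other is optimal up to the constant.

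Sections~\ref{sec:flags} and~\ref{sec:extremal} deal with extremality. Instead of exhibiting a covering curve of the divisor, we expand a competing divisor along a small subvariety, where the residual linear series has many base points. Two test curves on that subvariety impose incompatible conditions on the leading term.

In Section~\ref{sec:volumes} we estimate the volumes of pullbacks of the theta class from the universal Jacobian, and produce effective divisors by counting sections. In Section~\ref{sec:big} we deduce bigness. To control the divisor of irreducible nodal curves we use the recent theorem of Bakker and Grushevsky \cite{BG} that the slope of $\BM_g$ tends to zero.

\section{Flags in linear series}
\label{sec:flags}

Let $C$ be a general curve of genus $g$ and put $\rho=g-(r+1)(g-d+r)$, where $g-d+r>0$. Recall that $W^r_d(C)$ and $G^r_d(C)$ have dimension $\rho$ and are empty if $\rho<0$. Moreover, $G^r_d(C)$ is smooth, and it is irreducible if $\rho>0$, see \cite[Chapter V]{ACGH}.

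Fix $m\geq 2$ with $g\geq 11m^2$ and set
$$G'=G^{m-1}_{g-m-2}(C),\qquad \dim G'=g-m(2m+1)>0.$$
Choose a Poincar\'e bundle $M'$ that is trivial over one point of $C$, and let $V$ be the tautological bundle of rank $m$ on $G'$. On the bundle $\Fl(V)$ of flags $V_1\subset\cdots\subset V_m=V$ put $y_i=-c_1(V_i/V_{i-1})$.

\begin{lemma}
\label{lem:curve}
There is a numerical curve class $\Gamma$ on $\Fl(V)$, nonnegative on every effective divisor, such that
$$\Gamma\cdot y_m=1,\qquad 0\leq \Gamma\cdot y_i\leq \frac1{2m}\quad (i<m).$$
\end{lemma}

\begin{proof}
Put $b=2m+1$. By \cite[Chapter VII]{ACGH}, the cohomology of $M'$ is computed by a map $\EE\to\FF$ of bundles on $\Pic^{g-m-2}(C)$, where $\EE^\vee$ is ample, $c(-\EE)=e^\theta$ numerically, and $\FF$ is a sum of numerically trivial line bundles. The variety $G'$ is the zero scheme of $V\to\FF$ in $\Gr(m,\EE)$.

In the Grassmann bundle over $G'$ of rank $b$ subbundles $U\subset\FF^\vee$, let $\widetilde G$ be the zero scheme of $\EE/V\to U^\vee$. Its expected dimension is $\dim G'$, and it is isomorphic to $G'$ over the locus $h^0(M')=m$. The part where $h^0(M')=m+t$ has dimension at most
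$$g-(m+t)(b+t)+mt+bt=\dim G'-t^2.$$
Hence $\widetilde G$ is irreducible of the expected dimension and birational to $G'$.

Let $\alpha$ be a partition with at most $m-1$ parts. Define a partition $\nu$ with $3m$ parts by $\nu_i=b+\alpha_i$, and suppose that $|\nu|\leq g-1$. On the pullback of $\Fl(V)$ to $\widetilde G$ consider the curve class
$$\Gamma_\alpha=c_b(U^\vee)^{2m}\cdot\theta^{g-1-|\nu|}\cdot\prod_{i=1}^m y_i^{\alpha_i+m-i}.$$
It is the top Chern class of a direct sum of copies of the nef bundles $U^\vee$, $\OO(\theta)$ and $V_i^\vee$. Therefore it is nonnegative on effective divisors \cite[Theorem 8.2.1]{Laz}, and so is its pushforward to $\Fl(V)$.

For a sequence $\nu$ of length $N$ put $l_i=\nu_i+N-i$ and
$$h(\nu)=\det\Big(\frac1{(\nu_i+j-i)!}\Big)=\frac{\prod_{i<j}(l_i-l_j)}{\prod_i l_i!}.$$
If $\nu$ is a partition, then $|\nu|!\,h(\nu)$ is the number of standard tableaux of shape $\nu$. Writing $e_i$ for the $i$th unit vector, we claim that
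\begin{equation}
\label{eq:hook}
\Gamma_\alpha\cdot y_i=g!\,h(\nu+e_i).
\end{equation}
This follows from the usual Gysin formulas, see \cite[Chapter 4]{FP}. Indeed, let $\Phi$ be the linear map sending a Laurent monomial $\prod z_i^{t_i}$ to $\prod\theta^{t_i}/t_i!$, with $1/t!=0$ for $t<0$. A monomial $\prod y_i^{\beta_i+m-i}$ on $\Fl(V)$ pushes forward to
$$\Phi\Big(\prod_{i\leq m}z_i^{b+\beta_i}\prod_{i<j\leq m}(1-z_i/z_j)\Big)$$
on the Picard variety. By the Porteous formula for $\EE/V\oplus\OO^{2m}\to\FF$, the pushforward of $c_b(U^\vee)^{2m}$ to $G'$ is the $2m\times 2m$ determinant $\det(c_{b+j-i})$ with $c=e^\theta\prod(1-y_i)$. Treating the $y_i$ as scalars, this is
$$\Phi\Big(\prod_{m<j\leq 3m}\Big(z_j^b\prod_{i\leq m}(1-y_i/z_j)\Big)\prod_{m<i<j\leq 3m}(1-z_i/z_j)\Big).$$
Combining the two formulas replaces $y_i$ by $z_i$. The result is the image under $\Phi$ of $z^{\nu+e_i}\prod_{j<j'\leq 3m}(1-z_j/z_{j'})$, which proves \eqref{eq:hook}.

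Put $u_i=\alpha_i+m-i$, so that $u_m=0$. The product formula for $h$ gives
\begin{equation}
\label{eq:ratio}
\frac{h(\nu+e_i)}{h(\nu)}=\frac{u_i+2m+1}{u_i+4m+2}\cdot\frac{h(\alpha+e_i)}{h(\alpha)}\qquad(1\leq i\leq m).
\end{equation}
Now choose $\alpha$, among partitions with at most $m-1$ parts, so as to maximize $(5m)^{|\alpha|}h(\alpha)$. The maximum exists since $h(\alpha)\leq(|\alpha|!)^{-1/2}$. The branching rules for standard tableaux read
$$\sum_{i\leq m}h(\alpha+e_i)=h(\alpha),\qquad \sum_{i<m}h(\alpha-e_i)=|\alpha|\,h(\alpha),$$
where terms that are not partitions vanish. By maximality, $h(\alpha+e_i)\leq h(\alpha)/5m$ and $h(\alpha-e_i)\leq 5m\,h(\alpha)$ for $i<m$. Consequently $h(\alpha+e_m)\geq\frac45h(\alpha)$ and $|\alpha|\leq 5m(m-1)$. In particular
$$|\nu|\leq 3m(2m+1)+5m(m-1)<11m^2\leq g.$$
The ratio \eqref{eq:ratio} lies in $[0,1/5m]$ for $i<m$ and is at least $2/5$ for $i=m$. Rescaling the pushforward of $\Gamma_\alpha$ gives $\Gamma$.
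\end{proof}

\section{Extremal pointed Brill-Noether divisors}
\label{sec:extremal}

We first fix notation on $\BM_{g,n}$. Let $\omega_i$ be the pullback of the cotangent class from $\BM_{g,1}$ by the map remembering $p_i$. Let $\delta_{h,S}$ be the boundary class whose component of genus $h\leq g/2$ carries the points in $S$, and put $\Delta_{ij}=\sum_{S\ni i,j}\delta_{0,S}$. The classes $\lambda$, $\delta_0,\ldots,\delta_{[g/2]}$ are pulled back from $\BM_g$. With $a_S=\sum_{i\in S}a_i$, Logan's formula \cite{Logan}, see also \cite{MullaneDiv}, reads
\begin{equation}
\label{eq:logan}
BN^1_{g,\ua}=-\lambda+\sum_i\binom{a_i+1}2\omega_i-\sum_{i<j}a_ia_j\Delta_{ij}-\sum_{h\geq1,\,S}\binom{|a_S-h|+1}2\delta_{h,S},
\end{equation}
where each boundary divisor is counted once.

For $g\geq4$ this divisor is irreducible. Indeed, by a dimension count all its components come from the stratum of abelian differentials $\mathcal H(\ua,1^{g-2})$. This stratum is connected \cite{KZ}. It remains connected when the zeros are labeled, because two zeros of equal order can be exchanged near the stratum where they merge.

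We use the following standard criterion.

\begin{lemma}
\label{lem:criterion}
Let $D$ be a prime divisor on a $\bbQ$-factorial projective variety, and let $\mathcal K$ be the closed cone spanned by the numerical classes of all other prime divisors. If $D\notin\mathcal K$, then $D$ is rigid and extremal.
\end{lemma}

\begin{proof}
The pseudo-effective cone contains no line, so it equals $\mathcal K+\mathbb R_{\geq0}D$. Suppose that $D\equiv(E_1+t_1D)+(E_2+t_2D)$ with $E_i\in\mathcal K$ and $t_i\geq0$. Since $D\notin\mathcal K$, we have $t_1+t_2\geq1$, and this forces $E_1\equiv E_2\equiv0$. Thus $D$ is extremal. The same argument applied to a member of $|ND|$ shows that it equals $ND$.
\end{proof}

Write $\ua=(a_1,\ldots,a_s,1^{g-m})$, where $s\geq1$, $a_1,\ldots,a_s\geq2$ and $m=a_1+\cdots+a_s$. Assume that $g\geq11m^2$. For a general curve $C$ consider the smooth projective variety
$$Y=C^s\times G^{m-1}_{g+m-2}(C).$$
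A point of $Y$ gives a divisor $P=\sum_{i\leq s}a_ip_i$ of degree $m$ and a linear series $V\subset H^0(M)$ with $\dim V=m$. Let $\DD\subset Y$ be the divisor defined by the determinant of $V\to M|_P$.

\begin{proposition}
\label{prop:Y}
The class of $\DD$ is not a limit of classes of effective $\bbQ$-divisors that contain no component of $\DD$.
\end{proposition}

\begin{proof}
Let $F=M|_{2P}$, a bundle of rank $2m$ on $Y$, and let $Z\subset\DD$ be the zero scheme of $V\to F$. Setting $M=M'(2P)$ identifies $Z$ with $C^s\times G'$. Hence $Z$ is smooth and irreducible of codimension $2m^2$, and its conormal bundle is $V\otimes F^\vee$. Along $Z$ we normalize $M'$ as in Section~\ref{sec:flags}.

Choose a chain $0=P_0<P_1<\cdots<P_{2m}=2P$ with $P_m=P$, adding one marked point at each step. It filters $F$ by the line bundles $\ell_j=M(-P_{j-1})/M(-P_j)$, and
\begin{equation}
\label{eq:DZ}
\DD|_Z=-c_1(V)+\ell_1+\cdots+\ell_m.
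\end{equation}
The initial form along $Z$ of the equation of $\DD$ is the maximal minor with indices $1,\ldots,m$. By the Cauchy formula, the graded algebra of $\OO_\DD$ along $Z$ is
$$\Sym(V\otimes F^\vee)/(\text{this minor})=\bigoplus_{\mu=(\mu_1,\ldots,\mu_m)}S_\mu V\otimes Q_\mu,$$
where $Q_\mu$ is a quotient bundle of $S_\mu F^\vee$. By the standard monomial basis \cite{DEP}, $Q_\mu$ is filtered by line bundles indexed by the semistandard tableaux of shape $\mu$, with entries in $\{1,\ldots,2m\}$, that have no column equal to $(1,\ldots,m)$. The class attached to a tableau is $-\sum\ell_j$, summed over its entries $j$.

Next we construct a test curve on $C^s\times\{\mathrm{pt}\}\subset Z$. Let $B_i$ be the curve on which only $p_i$ moves, and put
$$B=\sum_{i\leq s}\frac{B_i}{a_i(2g-2)},\qquad w_j=-B\cdot\ell_j.$$
The class $B$ is nonnegative on effective divisors of $C^s$. Suppose that $P_j-P_{j-1}=p_i$ and $2P-P_{j-1}=\sum c_tp_t$. Then $\ell_j$ is the fiber of $M'(\sum c_tp_t)$ at $p_i$. Since $\deg M'=g-m-2$, we get
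$$w_j=\frac{c_i-\frac12}{a_i}+\frac1{2g-2}\Big(\frac{m+1}{a_i}-\sum_{t\neq i}c_t\Big(\frac1{a_i}+\frac1{a_t}\Big)\Big).$$
Both terms in the outer bracket lie in $[0,2m]$, because $c_t\leq2a_t$, $a_i\geq2$ and $2s\leq m$. So the correction is smaller than $1/2m\leq 1/2a_i$ in absolute value. We have $a_i<c_i\leq2a_i$ for $j\leq m$, and $c_i\leq a_i$ for $j>m$. Therefore
$$1<w_j<2\quad(j\leq m),\qquad w_j<1\quad(j>m).$$
Let $w'_1\leq\cdots\leq w'_m$ be $w_1,\ldots,w_m$ in increasing order, and put $\eta=w'_1-\max_{j>m}w_j>0$.

Suppose that the proposition fails. Let $E$ run through a sequence of divisors as in the statement whose classes tend to $\DD$, and write $o(1)$ for quantities tending to zero along the sequence. Choose $N$ with $NE$ integral. The equation of $NE$ is nonzero in the local ring of $\DD$ along $Z$. Its leading term gives, for some $\mu$, a nonzero section of
$$\OO_Z(NE)\otimes S_\mu V\otimes Q_\mu.$$
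Put $\gamma_i=1-\mu_{m+1-i}/N\leq1$.

First restrict the section to a general $\{\mathrm{pt}\}\times G'$. There the $\ell_j$ are numerically trivial. By the Borel-Weil theorem, $NE-\sum\mu_{m+1-i}y_i$ is numerically equivalent to an effective divisor on $\Fl(V)$. Then \eqref{eq:DZ} and Lemma~\ref{lem:curve} give
\begin{equation}
\label{eq:vertical}
\min_i\gamma_i=\gamma_m\geq-\frac{\gamma^+}{2m}-o(1),\qquad\text{where }\gamma^+=\sum_i\max(\gamma_i,0).
\end{equation}

Next restrict it to a general $C^s\times\{\mathrm{pt}\}$, where $V$ is trivial. For one of the tableaux we must have $NE\cdot B+\sum w_j\geq0$, the sum being over its entries. A column of length $t$ contributes at most the sum of the $t$ largest $w_j$. A column of length $m$ falls short of this bound by at least $\eta$. Since $\DD\cdot B=-\sum w'_i$ and $\mu_m/N=1-\gamma_1$, we obtain
\begin{equation}
\label{eq:horizontal}
\sum_i\gamma_iw'_i+\eta(1-\gamma_1)\leq o(1).
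\end{equation}

By \eqref{eq:vertical} the $\gamma_i$ are bounded, so we may pass to a limit and drop the error terms. Then \eqref{eq:vertical} shows that at most $m-1$ of the $\gamma_i$ are negative, and that
$$\sum_i\gamma_iw'_i\geq\gamma^+-2(m-1)\frac{\gamma^+}{2m}=\frac{\gamma^+}m.$$
Now \eqref{eq:horizontal} forces both $\gamma^+=0$ and $\gamma_1=1$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:extremal}
Let $n<g$, and let $m$ be the sum of the parts of $\ua$ that are greater than one. If $g\geq11m^2$, then $BN^1_{g,\ua}$ is rigid and extremal in $\BM_{g,n}$. In particular, this holds whenever $0<g-n\leq\sqrt g/7$.
\end{theorem}

\begin{proof}
Put $D=BN^1_{g,\ua}$. By Lemma~\ref{lem:criterion}, it suffices to rule out a sequence of effective $\bbQ$-divisors not containing $D$ whose classes tend to $D$. Given such a sequence, restrict it to the fiber over a very general $[C]\in\MM_g$, and push it forward to $C^n$ and then to $Y_0=C^s\times C^{(g-m)}$. Since $D$ is irreducible and symmetric in the last $g-m$ points, the resulting divisors contain no component of the image of $D$.

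Sending $A\in C^{(g-m)}$ to the complete series $|K-A|$ defines a birational map from $Y_0$ to $Y$. The locus where $h^0(A)=1+t$ has codimension at least $t(m+t)$ in $Y_0$ and at least $t(1+t)$ in $Y$. Hence the map is an isomorphism in codimension one, and we may transfer divisors and their numerical classes to $Y$.

The divisor induced by $D$ on $C^n$ is contained in the degeneracy divisor of $H^0(K)\to K|_{\sum a_ip_i}$. By \eqref{eq:logan} the two have the same class, so they coincide. It follows that the image of $D$ on $Y$ is $(g-m)!\,\DD$. This contradicts Proposition~\ref{prop:Y}. The last assertion follows from $m\leq2(g-n)$.
\end{proof}

\begin{remark}
For instance, $BN^1_{g,(a,1^{g-a})}$ is rigid and extremal for $2\leq a\leq\sqrt{g/11}$. The criterion of \cite[Lemma 4.2]{Chen} requires Teichm\"uller curves whose sum of Lyapunov exponents exceeds $g/2$, and was applied there for $g\leq5$. The proof above takes place on a single very general curve.
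\end{remark}

\section{Volumes of theta classes}
\label{sec:volumes}

For divisor classes we write $\alpha\preceq\beta$ if $\beta-\alpha$ is pseudo-effective. We write $\alpha\lesssim\beta$ if $\alpha\preceq R\beta$ for an absolute constant $R>0$, and use the same symbol for numbers. Constants in $O(\cdot)$ are absolute as well. Let $\kappa=12\lambda-\sum_{h\geq0}\delta_h$ be the pullback of the ample kappa class of $\BM_g$, and put $\xi_i=\omega_i/(2g-2)$. Both classes are nef.

For $b\in\bbQ^n$ put $c=\sum b_i/(2g-2)$ and define
\begin{multline}
\label{eq:theta}
\theta(b)=\sum_i\Big(\frac{b_i^2}2+cb_i\Big)\omega_i-\frac{c^2}2\kappa-\sum_{i<j}b_ib_j\Delta_{ij}\\
-\frac12\sum_{h\geq1,\,S}\big(b_S-c(2h-1)\big)^2\delta_{h,S}.
\end{multline}
On a family of curves with at most one node, this is $-\frac12$ times the self-intersection of $\sum b_ip_i-cK$, twisted so as to have degree zero on each component. In other words it is the N\'eron-Tate height of $\sum b_ip_i-cK$, cf. \cite{Hain}.

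We need a nef version of $\theta(b)$, which is provided by the adelic line bundles of Yuan and Zhang, taken over the base field $\mathbb C$. A rigidified symmetric (resp. antisymmetric) line bundle on an abelian scheme has a unique adelic extension on which $[2]^*$ acts as $4$ (resp. $2$). The extension of a symmetric relatively ample bundle is nef \cite[Section 6.1]{YZ}. Apply this to the symmetric rigidified $\bbQ$-line bundle $\Theta$ giving the principal polarization of the universal Jacobian $\JJ$, over a level cover which we suppress from the notation. Let $\hth(b)$ be the pullback of the extension by the section $\sum b_ip_i-cK$, with denominators cleared by homogeneity.

Concretely, $\hth(b)$ is a limit of nef classes on projective birational models of $\BM_{g,n}$, and intersection numbers are the corresponding limits. Pushing forward a product of two classes along the universal curve gives their Deligne pairing, and the projection formula holds \cite[Chapter 4]{YZ}. On curves $\hth(b)$ computes the N\'eron-Tate height, so its pushforward to $\BM_{g,n}$ is $\theta(b)$. In particular $\theta(b)\succeq0$, and $\hth(b)\preceq\theta(b)$ by the negativity lemma. Identities like the following can be found in \cite[Section 2]{Yuan}.

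\begin{lemma}
\label{lem:push}
The class $\hth(b)$ is a quadratic form in $b$. Let $\pi$ forget an extra point $p_{n+1}$ and write $\hth(b,s)=\hth(b)+sP+s^2\hth_0$. Then $P$ and $\hth_0$ have degrees $0$ and $g$ on the fibers of $\pi$, and
$$\pi_*(P^2)=-2\hth(b),\qquad\pi_*(P\xi_{n+1})=0,\qquad\pi_*(\hth_0\xi_{n+1})\preceq\frac\kappa g.$$
Consequently, for $e\geq0$,
\begin{equation}
\label{eq:remove}
\pi_*\frac{\hth(b,s)^{e+1}}{(e+1)!}=s^2(g-e)\frac{\hth(b)^e}{e!}\mod s^3.
\end{equation}
\end{lemma}

\begin{proof}
By uniqueness of the extension, the theorem of the cube holds adelically, which gives the first claim. The class $P$ is pulled back from a Poincar\'e bundle that is additive in the variable of $\JJ$. So the first two pushforwards come from adelic bundles on $\JJ$ on which $[2]^*$ acts as $4$ and $2$, and it suffices to identify them on a single Jacobian. There the first has class $-2\Theta$. The second is trivial, because the classes $q-K/(2g-2)$ add up to zero as $q$ runs over a canonical divisor. Next, $\hth_0\preceq g\xi_{n+1}$ by \eqref{eq:theta}, and $\pi_*(g\xi_{n+1}^2)=g\kappa/(2g-2)^2\preceq\kappa/g$. Expanding the power gives \eqref{eq:remove}.
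\end{proof}

Our source of effective divisors is an iterated form of Siu's inequality. Repeated restriction of this kind is used by Bakker and Grushevsky \cite[Section 2.5]{BG} for the boundary divisor $\delta_0$.

\begin{lemma}
\label{lem:siu}
Let $L,F_1,\ldots,F_\nu$ be nef classes on a projective variety, let $T>0$, and let $1\leq r\leq\nu$. Let $\Omega$ be a possibly empty product of nef classes, of dimension at least $r$, and put $F_J=\prod_{j\in J}F_j$. If
$$\int e^L\Omega>T^r\sum_{|J|=r}\int e^L\Omega F_J,$$
then for some $J$ with $|J|<r$ the cycle class $(L-T\sum_{j\notin J}F_j)\Omega F_J$ is pseudo-effective.
\end{lemma}

\begin{proof}
The hypothesis is open and the conclusion is closed. After passing to a resolution and perturbing, we may thus assume that all classes are ample and rational. Represent $\Omega F_J$ by $\epsilon_JX_J$, where the $X_J$ are nested general complete intersections and $\epsilon_J>0$. Put
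$$f_J(t)=\frac{\epsilon_J}{(\dim X_J)!}\vol_{X_J}\Big(L-t\sum_{j\notin J}F_j\Big).$$
The restriction sequences give $f_J(t)-f_J(t+s)\leq s\sum_{j\notin J}f_{J\cup\{j\}}(t)$ for $s,t\geq0$. If the conclusion fails, then $f_J(T)=0$ for $|J|<r$, and hence
$$f_J(t)\leq\sum_{j\notin J}\int_t^Tf_{J\cup\{j\}}(u)\,du\qquad(0\leq t\leq T).$$
Iterating $r$ times yields $f_\emptyset(0)\leq T^r\sum_{|J|=r}f_J(0)$, contrary to the hypothesis.
\end{proof}

When a class involves $\hth$, we apply Lemma~\ref{lem:siu} to its nef approximations. We then pass to the limit after taking degrees or pushing forward to $\BM_{g,n}$.

We also need estimates for Weil-Petersson volumes. Let $\kappa_1\succeq\kappa$ be the ample kappa class of $\BM_{g,\ell}$, let $\psi_i\succeq\omega_i$ be the cotangent classes, and put $v_{g,\ell}=\int e^{\kappa_1}$. By \cite[Section 3]{Mirzakhani}, for $t_i\geq0$ we have
\begin{equation}
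\label{eq:WP}
\int_{\BM_{g,\ell}}e^{\kappa_1+\sum t_i\psi_i}\leq e^{\pi\sum\sqrt{t_i}}\,v_{g,\ell},\qquad 1\lesssim\frac{v_{g,\ell+1}}{(2g-2+\ell)v_{g,\ell}}\lesssim1.
\end{equation}

For the rest of this section fix the following data. Let $k=g-n\geq2$, let $a\geq1$ be rational, and let $b\in\bbQ^n$ satisfy
\begin{equation}
\label{eq:b}
b_i\geq1,\qquad\sum_{b_i>1}b_i\leq4k.
\end{equation}
Add $r=[k/2]$ auxiliary marked points of weight $a$, and let $\Omega$ be the product of their classes $\xi_j$. For $S\subset\{1,\ldots,n\}$ let $\hth_S=\hth((b_i)_{i\in S},a,\ldots,a)$, a class on the space with $|S|+r$ points. Finally put
$$B=\max(g/k,a^2),\qquad v(t)=\int_{\BM_g}e^{t\kappa}=t^{3g-3}v_{g,0}.$$
Recall that on the $d$th power of a fixed curve, the integral of $e^{\theta(b_1,\ldots,b_d)}$ equals $\frac{g!}{(g-d)!}\prod b_i^2$.

\begin{lemma}
\label{lem:subset}
If $|S|=d$, then
$$\int e^{\hth_S+B\kappa}\,\Omega\leq e^{O(k)}\Big(\frac g{g-d}\Big)^{4k}\frac{g!}{(g-d)!}\,v(B)\prod_{i\in S}b_i^2.$$
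\end{lemma}

\begin{proof}
Let $S'=\{i\in S:b_i^2>B\}$ and $\ell=|S'|$. By \eqref{eq:b} and the choice of $B$,
$$\ell\leq\sum_{i\in S'}b_i\leq4k,\qquad ra^2+\sum_{i\in S\setminus S'}b_i^2\leq6kB.$$
Put $L=\hth_S+B\kappa$, $B'=B(1+6k/g)$ and $H=\hth((b_i)_{i\in S'})+B'\kappa$. The class $H$ comes from the space with $\ell$ points, of dimension $N=3g-3+\ell$, on which $H^N>0$. Let $\Omega'=\prod_{i\in S\setminus S'}\xi_i$. By Lemma~\ref{lem:push},
$$L\,\Omega\Omega'H^{N-1}\leq\Omega\Omega'H^N.$$
Hence $(L-TH)\Omega H^i$ is not pseudo-effective for $T>1$ and $i<N$. Apply Lemma~\ref{lem:siu} with $N$ in place of $r$ and all $F_j=H/\nu$, and let $\nu\to\infty$. We obtain
$$\int e^L\Omega\leq\int e^L\Omega\,\frac{H^N}{N!}=\frac{g!}{(g-d+\ell)!}\prod_{i\in S\setminus S'}b_i^2\cdot\int e^H.$$

For the weights in $S'$ we have $c\leq2$ in \eqref{eq:theta}. So $H\preceq B'\kappa_1+5\sum_{S'}b_i^2\psi_i$. Volumes are monotone, hence \eqref{eq:WP} gives
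$$\int e^H\leq e^{O(k)}(gB')^\ell\,v(B')\leq e^{O(k)}g^\ell\,v(B)\prod_{i\in S'}b_i^2.$$
Here we used $B'\leq7b_i^2$ for $i\in S'$ and $(B'/B)^{3g-3}\leq e^{18k}$. It remains to note that $(g-d+\ell)!\geq(g-d)!\,(g-d)^\ell$.
\end{proof}

When $k$ is small compared with $g$, this bound is too weak for $d=n$, and the coefficient $B$ of $\kappa$ is too large. We remedy both defects by extrapolating from $d\leq g/2$. Averaging over subsets to obtain a polynomial in one variable is the symmetrization trick of Minsky and Papert \cite{MP}.

\begin{proposition}
\label{prop:volume}
There is a number $0<A\leq20Bk/g$ such that
$$\int e^{\hth(b,a,\ldots,a)+A\kappa}\,\Omega\leq e^{O(k)}\frac{g!}{k!}\,v(A)\prod_{i=1}^nb_i^2.$$
\end{proposition}

\begin{proof}
If $k>g/20$, take $A=B$ and use Lemma~\ref{lem:subset}. Assume that $k\leq g/20$ and take $A=Bk/g$. For $0\leq j\leq3g-3$ and $s=(s_1,\ldots,s_n)$ define
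$$\Psi_j(s)=\frac1{\prod s_i^2}\int\frac{\hth(s,a,\ldots,a)^{n+j}}{(n+j)!}\cdot\frac{(A\kappa)^{3g-3-j}}{(3g-3-j)!}\cdot\Omega.$$
We have to bound $\sum_j\Psi_j(b)$. By \eqref{eq:remove} the integral is divisible by each $s_i^2$. So $\Psi_j$ is a polynomial of degree at most $2j$.

Let $b^S$ be obtained from $b$ by replacing the entries outside $S$ by zero. Let $q_j(d)$ be the average of $\Psi_j(b^S)$ over all $S$ of size $d$. A monomial involving $u$ variables survives with probability $\binom du/\binom nu$. Hence $q_j$ is a polynomial in $d$ of degree at most $2j$, and $q_j(n)=\Psi_j(b)$.

Let $|S|=d\leq g/2$. Applying \eqref{eq:remove} to each point outside $S$ gives
$$\Psi_j(b^S)=\frac{\prod_{e=d+j}^{n+j-1}(g-e)}{\prod_{i\in S}b_i^2}\int\frac{\hth_S^{d+j}}{(d+j)!}\cdot\frac{(A\kappa)^{3g-3-j}}{(3g-3-j)!}\cdot\Omega.$$
For $j=k+1$ this vanishes. For $j\leq k$ it is nonnegative, and by Lemma~\ref{lem:subset} it is at most
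$$e^{O(k)}\frac{(g-d-j)!}{(k-j)!}\cdot\frac{g!}{(g-d)!}\Big(\frac BA\Big)^jv(A)\leq e^{O(k)}\frac{g!}{k!}\Big(\frac{2k}g\cdot\frac gk\Big)^jv(A).$$
Thus $|q_j(d)|\leq e^{O(k)}v(A)\,g!/k!$ for integers $0\leq d\leq g/2$ and $j\leq k$.

Put $N=2k+2$ and $t=[g/2N]\geq g/4N$. For $j\leq k+1$, Lagrange interpolation at $0,t,\ldots,Nt$ gives
$$|q_j(n)|\leq\frac{(2g/t)^N}{N!}\max_{0\leq i\leq N}|q_j(it)|\leq(8e)^N\max_{0\leq i\leq N}|q_j(it)|.$$
This bounds $\Psi_j(b)$ as required for $j\leq k$, and shows that $\Psi_{k+1}(b)=0$. Since $\Psi_0(b)>0$, the Khovanskii-Teissier inequalities \cite[Section 1.6]{Laz} then force $\Psi_j(b)=0$ for all $j>k$.
\end{proof}

\begin{proposition}
\label{prop:key}
Suppose that $b$ satisfies \eqref{eq:b} and that $b_i=a$ for all $i$ in a set $I$. Then on $\BM_{g,n}$ we have
$$\frac{a^2k^2}{|I|+k}\sum_{i\in I}\xi_i\lesssim\theta(b)+\Big(1+\frac{a^2k}g\Big)\kappa.$$
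\end{proposition}

\begin{proof}
Let $L=\hth(b,a,\ldots,a)+A\kappa$, and let $I'$ be the union of $I$ with the auxiliary indices. Keeping only the term containing $\kappa^{3g-3}$, we have
$$\int e^L\geq\frac{g!}{(k-r)!}\,a^{2r}\,v(A)\prod_{i=1}^nb_i^2.$$
By Proposition~\ref{prop:volume} this is at least $e^{-O(k)}(a^2k/2)^r\int e^L\Omega$. There are at most $(e(|I|+k)/r)^r$ subsets $J\subset I'$ of size $r$, and by symmetry each has $\int e^L\xi_J=\int e^L\Omega$. Since $r\geq k/3$, Lemma~\ref{lem:siu} applies to $L$ and the $\xi_j$, $j\in I'$, with $T$ a small absolute multiple of $a^2k^2/(|I|+k)$.

So $(L-T\sum_{I'\setminus J}\xi_j)\xi_J$ is pseudo-effective for some $J\subset I'$ with $|J|<r$. As the $\xi_j$ are nef, this remains true if we enlarge $J$ to have size $r$. After relabeling, $J$ is the set of auxiliary indices. Now forget these points. By Lemma~\ref{lem:push} we get
$$T\sum_{i\in I}\xi_i\preceq\theta(b)+\Big(A+\frac{ra^2}g\Big)\kappa,$$
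and $A\leq20\max(1,a^2k/g)$.
\end{proof}

\section{Big pointed Brill-Noether divisors}
\label{sec:big}

We first show that boundary classes are negligible in large genus.

\begin{lemma}
\label{lem:boundary}
For every $\eta>0$ there is $g_0$ such that for $g\geq g_0$ and all $n$,
$$\delta_0+\sum_{h\geq1}h\,\delta_h\preceq\eta\kappa,\qquad\Delta_{ij}\preceq\eta(\kappa+\omega_i+\omega_j).$$
\end{lemma}

\begin{proof}
It suffices to work on $\BM_g$ and $\BM_{g,2}$. By \cite[Proposition 2.8]{BG}, we have $(\log g/8\pi)^2\delta_0\preceq\kappa$ for large $g$.

For the other classes we count sections as in \cite[Section 2.4]{BG}. Fix $R>0$. The conormal class of the gluing map from $\BM_{h,1}\times\BM_{g-h,1}$ is the sum of the two cotangent classes. Filtering by the order of vanishing along each $\delta_h$ and using \eqref{eq:WP}, we get
$$\frac{\vol(\kappa-R\sum h\delta_h)}{(3g-3)!}\geq v_{g,0}-\sum_{1\leq h\leq g/2}Rh\,e^{2\pi\sqrt{Rh}}\,v_{h,1}v_{g-h,1}.$$
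By \cite[Theorem 1.2]{MZ}, for $\ell=0,1$ the number $(2\pi^2)^{3g-3+\ell}v_{g,\ell}$ is within a bounded factor of $(2g-3+\ell)!\,(4\pi^2)^{2g-3+\ell}/\sqrt g$. Therefore
$$\frac{v_{h,1}v_{g-h,1}}{v_{g,0}}\lesssim\frac1g\binom{2g-4}{2h-2}^{-1}\lesssim\frac{4^{-h}}g,$$
and the volume is positive for large $g$.

In the same way, on $\BM_{g,2}$ we have
$$\frac{\vol(\kappa_1-R\Delta_{12})}{(3g-1)!}\geq v_{g,2}-Re^{\pi\sqrt R}v_{g,1}>0$$
for large $g$. Since $\kappa_1=\kappa+\omega_1+\omega_2+\Delta_{12}$ and $R$ is arbitrary, the lemma follows.
\end{proof}

Now return to a partition $\ua$ of $g$ with $k=g-n\geq2$. Its parts greater than one have sum at most $2k$, and there are at most $k$ of them. Put
$$\Sigma=\theta(\ua)+\kappa.$$
Proposition~\ref{prop:key} only concerns points of equal weight. Random rounding lets us treat points of comparable weight together.

\begin{lemma}
\label{lem:dyadic}
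For $a=1,2,4,\ldots$ let $\Xi_a$ be the sum of the $\xi_i$ with $a\leq a_i<2a$. Then
$$a\,\Xi_a\lesssim\Big(\frac g{ak^2}+\frac ak\Big)\Sigma.$$
\end{lemma}

\begin{proof}
For $a=1$ this is Proposition~\ref{prop:key} with $b=\ua$, since $|I|+k\leq g$.

Let $a\geq2$ and divide $[a,2a]$ into $Q$ equal intervals. For each $a_i\in[a,2a)$ choose independently a random endpoint $b_i$ of an interval containing $a_i$, with mean $a_i$. For the other indices put $b_i=a_i$. Every outcome $b$ satisfies \eqref{eq:b}. Since $\theta$ is quadratic and $\theta(e_i)\preceq g\xi_i$, the mean of $\theta(b)$ is
$$\theta(\ua)+\sum_i\operatorname{Var}(b_i)\,\theta(e_i)\preceq\theta(\ua)+\frac{a^2g}{Q^2}\Xi_a.$$
Apply Proposition~\ref{prop:key} to each of the $Q+1$ endpoints, noting that $|I|\leq k$. Adding up and taking the mean, we find an absolute constant $R\geq1$ such that
$$a^2k\,\Xi_a\preceq RQ\Big(\Big(1+\frac{a^2k}g\Big)\Sigma+\frac{a^2g}{Q^2}\Xi_a\Big).$$
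For $Q=\lceil2Rg/k\rceil$ the last term is absorbed by the left side, and the claim follows.
\end{proof}

\begin{theorem}
\label{thm:big}
There is an absolute constant $R_0$ such that $BN^1_{g,\ua}$ is big in $\BM_{g,n}$ whenever $g-n\geq R_0\sqrt g$.
\end{theorem}

\begin{proof}
Let $0<\epsilon<1/100$ be a constant to be chosen below, and put $\eta=\epsilon^2/8$. The hypothesis implies $g>k\geq R_0^2$. Taking $R_0$ large in terms of $\epsilon$, we may assume that $g/k^2\leq\epsilon$, that $\epsilon k\geq1$, and that Lemma~\ref{lem:boundary} applies. Put $x=\sum a_i\xi_i$. We claim that
\begin{equation}
\label{eq:x}
x\lesssim\epsilon\Sigma,
\end{equation}
with an implied constant independent of $\epsilon$.

Write $\ua=u+z$, where $u$ keeps the entries $a_i\leq\epsilon k$ and $z$ keeps the others. Summing Lemma~\ref{lem:dyadic} over $a\leq\epsilon k$ gives
\begin{equation}
\label{eq:light}
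\sum u_i\xi_i\lesssim\epsilon\Sigma.
\end{equation}
By \eqref{eq:theta} we have $\theta(u)\preceq3g\sum u_i^2\xi_i\lesssim\epsilon^2gk\,\Sigma$. Since $\epsilon^2gk\geq1$, the parallelogram law yields
$$\theta(z)=2\theta(\ua)+2\theta(u)-\theta(\ua+u)\lesssim\epsilon^2gk\,\Sigma.$$
On the other hand $\sum z_i\leq2k$. So \eqref{eq:theta} and Lemma~\ref{lem:boundary} give
\begin{align*}
\theta(z)&\succeq\frac12\sum z_i^2\omega_i-\kappa-\eta\sum_{i<j}z_iz_j(\kappa+\omega_i+\omega_j)-2k^2\eta\kappa\\
&\succeq\frac{\epsilon k}4\sum z_i\omega_i-(1+\epsilon^2k^2)\kappa.
\end{align*}
Comparing the two bounds and dividing by $\epsilon gk$, we get $\sum z_i\xi_i\lesssim\epsilon\Sigma$. Together with \eqref{eq:light} this proves \eqref{eq:x}. Now fix $\epsilon$ so that $x\preceq\Sigma/100$.

It remains to compare \eqref{eq:logan} with \eqref{eq:theta}. For $c=g/(2g-2)$ the coefficients of $\omega_i$ and $\Delta_{ij}$ in $BN^1_{g,\ua}$ and in $\theta(\ua)-x$ agree. Put $t=a_S-h$ and $\beta=(g-2h)/(2g-2)$. Then
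$$BN^1_{g,\ua}=\theta(\ua)-x+\frac{c^2}2\kappa-\lambda-\sum_{h\geq1,\,S}\Big(\frac{|t|}2-t\beta-\frac{\beta^2}2\Big)\delta_{h,S}.$$
The bracket is at most $h$. For $t\leq0$ this follows from $|t|\leq h$ and $0\leq\beta\leq\frac12$. For $t>0$ it follows from $t\leq g-1$ and $\frac12-\beta=\frac{2h-1}{2g-2}$. Using $c>\frac12$, the relation $12\lambda=\kappa+\sum_{h\geq0}\delta_h$ and Lemma~\ref{lem:boundary}, we conclude that
$$BN^1_{g,\ua}\succeq\theta(\ua)-x+\Big(\frac1{24}-2\eta\Big)\kappa\succeq\frac\Sigma{25}-x\succeq\frac\kappa{50}+x.$$
The last class is nef, and it is big because $\kappa^{3g-3}\xi_1\cdots\xi_n>0$.
\end{proof}

\begin{remark}
The case $n=1$ shows that $W$ is not extremal in large genus, so the question in \cite{Chen} has a negative answer. We have not computed $R_0$. Theorems~\ref{thm:extremal} and~\ref{thm:big} do not locate the transition between $\sqrt g/7$ and $R_0\sqrt g$, where it may depend on the shape of $\ua$.
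\end{remark}

\end{document}
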